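\documentclass{article}
\usepackage{bm,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\P{{\rm P}}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\eps{\varepsilon}
\allowdisplaybreaks
\makeatletter
\renewcommand\@biblabel[1]{}
\makeatother
\begin{document}

\title{Parrondo's paradox without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ethier and Lee proved a strong law of large numbers and a central limit theorem for Parrondo's games, and showed that in the capital-dependent games every pattern $A^rB^s$ other than $AB$ exhibits the Parrondo effect. We give short proofs of these results. The limit theorems follow from a single estimate of a moment generating function. The theorem on patterns, originally obtained by diagonalization, computer algebra, and an analysis of six cases, follows from the observation that three plays of game $B$ are a mixture of one play and a fair bet. We also prove the corresponding statement for the history-dependent games, which Ethier and Lee left as a conjecture.
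\end{abstract}

\section{Introduction}

In Parrondo's games (Harmer and Abbott 1999) a player repeatedly stakes one unit on the toss of a coin. The coin of game $A$ shows heads with probability $\frac12-\eps$, where $\eps\ge0$ is small. Game $B$ has several coins, and coin $i$ shows heads with probability $p_i=1-q_i$. In the \textit{capital-dependent} version, $i$ is the player's capital modulo 3, and
\begin{equation}\label{capital}
p_0:=\frac{\rho^2}{1+\rho^2}-\eps,\qquad p_1=p_2:=\frac1{1+\rho}-\eps,
\end{equation}
where $\rho>0$. In the \textit{history-dependent} version (Parrondo, Harmer, and Abbott 2000), $i=0,1,2,3$ according as the last two results, in chronological order, are $(-1,-1)$, $(-1,1)$, $(1,-1)$, or $(1,1)$, and
\begin{equation}\label{history}
p_0:=\frac1{1+\kappa}-\eps,\quad p_1=p_2:=\frac\lambda{1+\lambda}-\eps,\quad p_3:=1-\frac\lambda{1+\kappa}-\eps,
\end{equation}
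where $\kappa>0$ and $0<\lambda<1+\kappa$. Both parametrizations are those of Ethier and Lee (2009). Each game has long-run mean profit zero when $\eps=0$ and negative when $\eps>0$. The paradox is that a combination of $A$ and $B$ can nevertheless have positive mean. We write $[r,s]$ for the pattern that alternates $r\ge1$ plays of $A$ with $s\ge1$ plays of $B$, and $\mu_{[r,s]}$ for its long-run mean profit per play.

Pyke (2003) obtained a strong law for the capital-dependent games, settled the case of random mixtures, and knew that $\mu_{[1,1]}=0$ when $\eps=0$. Ethier and Lee (2009) have two main results. The first is a strong law and a central limit theorem with explicit parameters (their Theorems 1 and 6), derived from the theory of strongly mixing sequences. The second (their Theorem 7) says that, in (\ref{capital}) with $\eps=0$, the mean $\mu_{[r,s]}$ has the sign of $1-\rho$ unless $r=s=1$. To prove it they diagonalize the transition matrix of $B$, reduce $\mu_{[r,s]}$ to a closed form by computer algebra, and estimate that form in six cases. For (\ref{history}) they state the analogous result as a conjecture, and verify it on two lines in the parameter space and, by computer, at 2123 further points. Later, Ethier and Lee (2019) extended the strong law to general patterns under weaker hypotheses, and Luck (2019) evaluated the mean of general patterns to leading order as $\rho\to1$. We know of no other proof of the second result and of no earlier proof of the conjecture.

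Section 2 proves the limit theorems, for single games and patterns at once. Section 3 contains our principal simplification, a proof of the second result that uses one recurrence and its first seven terms. These two sections recover both results in full. Section 4, on which they do not depend, proves the conjecture. All the calculations can be done by hand.

\section{Limit theorems for games and patterns}

Let $\bm P_1,\ldots,\bm P_\ell$ be transition matrices on a finite set $\Sigma$, and let $\{X_n\}_{n\ge0}$ be a Markov chain that uses them in cyclic order. Given $w:\Sigma\times\Sigma\to{\bf R}$, the profit from the $n$th play is $\xi_n:=w(X_{n-1},X_n)$, and $S_n:=\xi_1+\cdots+\xi_n$. A single game or a random mixture has $\ell=1$, and the pattern $[r,s]$ has $\ell=r+s$. Our only assumption is that $\bm P:=\bm P_1\cdots\bm P_\ell$ is irreducible. It holds in both models above, because any state can be reached from any state in any number of plays exceeding one.

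Let $\bm\pi$ be the stationary distribution of $\bm P$, let $\bm1$ be the column of 1s, and put $\bm\Pi:=\bm1\bm\pi$. The matrix $\bm I-\bm P+\bm\Pi$ is invertible, since a vector $\bm x$ in its kernel satisfies $\bm\pi\bm x=0$, hence $\bm P\bm x=\bm x$, hence is constant and so zero. Its inverse $\bm Z$ satisfies
\begin{equation}\label{Z}
\bm\pi\bm Z=\bm\pi,\qquad(\bm I-\bm P)\bm Z=\bm I-\bm\Pi.
\end{equation}
Let $\bm P_k(\theta)$ have entries $(\bm P_k)_{ij}e^{\theta w(i,j)}$, put $\bm P(\theta):=\bm P_1(\theta)\cdots\bm P_\ell(\theta)$, and let $\bm P'$ and $\bm P''$ be the first two derivatives of $\bm P(\theta)$ at $\theta=0$. Define
\begin{equation}\label{parameters}
\hat\mu:=\bm\pi\bm P'\bm1,\qquad
\hat\sigma^2:=\bm\pi\bm P''\bm1-\hat\mu^2+2\bm\pi\bm P'(\bm Z-\bm\Pi)\bm P'\bm1,
\end{equation}
and put $\mu:=\hat\mu/\ell$ and $\sigma^2:=\hat\sigma^2/\ell$.

These are the parameters of Ethier and Lee. For $\ell=1$, (\ref{parameters}) is their matrix formula. In general, let $\eta_j$ be the profit from the $j$th cycle of $\ell$ plays when $X_0$ has distribution $\bm\pi$. Since $\bm P(\theta)_{ij}=\E[e^{\theta\eta_1};X_\ell=j\mid X_0=i]$, we have $\E[\eta_1]=\hat\mu$, $\E[\eta_1^2]=\bm\pi\bm P''\bm1$, and $\Cov(\eta_1,\eta_{j+1})=\bm\pi\bm P'(\bm P^{j-1}-\bm\Pi)\bm P'\bm1$. When $\bm P$ is aperiodic, as they assume, $\sum_{j\ge1}(\bm P^{j-1}-\bm\Pi)=\bm Z-\bm\Pi$. Thus $\hat\sigma^2=\Var(\eta_1)+2\sum_{j\ge1}\Cov(\eta_1,\eta_{j+1})$, which is their definition for patterns.

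\begin{theorem}\label{limit}
For any distribution of $X_0$, we have $S_n/n\to\mu$ a.s.\ and $\E[S_n]/n\to\mu$. If $\sigma^2>0$, then $\Var(S_n)/n\to\sigma^2$ and $(S_n-n\mu)/\sqrt{n\sigma^2}\to_dN(0,1)$. If also $\mu=0$, then $\limsup S_n=\infty$ and $\liminf S_n=-\infty$ a.s.
\end{theorem}

\begin{remark}
The ingredients of the proof are classical. Matrices such as $\bm P(\theta)$ appear in Nagaev (1957) and Miller (1961), and the equation for $\bm h_1$ below is the Poisson equation of Gordin and Lif\v sic (1978). We use a quadratic test function in place of an exact eigenvector, so neither spectral perturbation theory nor a central limit theorem for dependent variables is needed. Besides the Borel--Cantelli lemma, we quote two textbook facts. First, if the moment generating functions of $T_n$ converge everywhere to that of $T$, then $T_n\to_dT$ (Curtiss 1942). Second, $\P(F\mid X_0,\ldots,X_n)\to1_F$ a.s.\ for every event $F$ determined by the chain (L\'evy's zero-one law; see Durrett 2019, Chapter 4).
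\end{remark}

\begin{proof}
Put $\bm h_1:=(\bm Z-\bm\Pi)\bm P'\bm1$. By (\ref{Z}), $\bm\pi\bm h_1=0$ and
$$
(\bm I-\bm P)\bm h_1=\bm P'\bm1-\hat\mu\bm1.
$$
The vector $\bm y:=\bm P''\bm1+2\bm P'\bm h_1-2\hat\mu\bm h_1-(\hat\mu^2+\hat\sigma^2)\bm1$ has $\bm\pi\bm y=0$ by (\ref{parameters}), so $\bm h_2:=\bm Z\bm y$ satisfies $(\bm I-\bm P)\bm h_2=\bm y$. Let
$$
\bm f(\theta):=\bm1+\theta\bm h_1+\tfrac12\theta^2\bm h_2,\qquad\Lambda(\theta):=\hat\mu\theta+\tfrac12\hat\sigma^2\theta^2.
$$
The equations for $\bm h_1$ and $\bm h_2$ say precisely that $\bm P(\theta)\bm f(\theta)$ and $e^{\Lambda(\theta)}\bm f(\theta)$, which agree at 0, have the same first two derivatives there. Hence for some $C$ and all small $\theta$ we have, entrywise,
$$
e^{\Lambda(\theta)-C|\theta|^3}\bm f(\theta)\le\bm P(\theta)\bm f(\theta)\le e^{\Lambda(\theta)+C|\theta|^3}\bm f(\theta).
$$
These inequalities can be iterated because $\bm P(\theta)$ is nonnegative. The entries of $\bm f(\theta)$ are $e^{O(|\theta|)}$, so
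$$
\E[e^{\theta S_{j\ell}}\mid X_0=i]=(\bm P(\theta)^j\bm1)_i=\exp\{j\Lambda(\theta)+O(j|\theta|^3+|\theta|)\}.
$$
An incomplete cycle changes the profit by a bounded amount. Therefore, uniformly in $n$ and small $\theta$,
$$
\log\E[e^{\theta(S_n-n\mu)}]=\tfrac12n\sigma^2\theta^2+O(n|\theta|^3+|\theta|).
$$

With $T_n:=(S_n-n\mu)/\sqrt n$, this gives $\E[e^{xT_n}]\to e^{\sigma^2x^2/2}$ for every real $x$. In particular, $\E[e^{|T_n|}]$ is bounded, so $\sum_n\P(|T_n|>n^{1/4})<\infty$. The strong law follows, and with it the limit of $\E[S_n]/n$. If $\sigma^2>0$, then $T_n\to_dN(0,\sigma^2)$, and $\Var(T_n)\to\sigma^2$ by uniform integrability.

Suppose also that $\mu=0$, and let $F:=\{\limsup S_n=\infty\}$. From every initial state, $F$ has probability at least $\lim\P(S_n>n^{1/4})=\frac12$. By the Markov property, $\P(F\mid X_0,\ldots,X_{j\ell})\ge\frac12$ for all $j$, so $\P(F)=1$ by L\'evy's law. Replacing $w$ by $-w$ gives the assertion about $\liminf S_n$.
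\end{proof}

\section{Patterns of capital-dependent games}

Here $\Sigma$ is the set of integers modulo 3. Let $\eps=0$. All that we use about game $B$ is that $0<p_i<1$ and
\begin{equation}\label{fair}
p_0p_1p_2=q_0q_1q_2,
\end{equation}
which is true of (\ref{capital}). Define
$$
\delta:=p_0p_1p_2+q_0q_1q_2,\qquad m:=\frac13\sum_i(p_i-q_i).
$$
By (\ref{fair}), $\delta=2(p_0q_0\,p_1q_1\,p_2q_2)^{1/2}$, so $0<\delta\le\frac14$. In the case of (\ref{capital}),
\begin{equation}\label{m}
m=\frac{(1-\rho)^3}{3(1+\rho)(1+\rho^2)}.
\end{equation}

Let $\bm u$ be the uniform distribution on $\Sigma$, and let $g_n$ be the expected profit from $n$ plays of $B$ with initial distribution $\bm u$.

\begin{lemma}\label{three}
We have $g_n=mG_n$, where
\begin{equation}\label{rec}
G_0=0,\quad G_1=1,\quad G_2=2,\qquad G_{n+3}=(1-\delta)G_{n+1}+\delta G_n\quad(n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
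Clearly $g_0=0$ and $g_1=m$. Since $pp'-(1-p)(1-p')=p+p'-1$,
$$
g_2=\frac23\sum_i(p_ip_{i+1}-q_{i+1}q_i)=\frac23\sum_i(p_i+p_{i+1}-1)=2m.
$$
Now play $B$ three times from state $i$. The profit is $3$ with probability $p_0p_1p_2$ and $-3$ with probability $q_0q_1q_2$. It is $1$ with probability
$$
p_ip_{i+1}q_{i+2}+p_iq_{i+1}p_i+q_ip_{i-1}p_i=p_i(p_0q_1+p_1q_2+p_2q_0),
$$
and likewise $-1$ with probability $q_i(p_0q_1+p_1q_2+p_2q_0)$. As the four probabilities add up to 1, the factor in parentheses is $1-\delta$. So three plays of $B$ amount to a single play with probability $1-\delta$, and otherwise to a fair bet of three units. Applied to the last three of $n+3$ plays, this gives $g_{n+3}=(1-\delta)g_{n+1}+\delta g_n$.
\end{proof}

Next we express $\mu_{[r,s]}$ in terms of this sequence. The transition matrix of $A$ is $\bm P_A=-\frac12\bm I+\frac32\bm1\bm u$, so
$$
\bm P_A^r=t\bm I+(1-t)\bm1\bm u,\qquad t:=(-\tfrac12)^r.
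$$
In the stationary regime, the distribution $\bm\nu:=\bm\pi\bm P_A^r$ at the start of a block of $B$s satisfies $\bm\nu=\bm\nu\bm P_B^s\bm P_A^r=(1-t)\bm u+t\bm\nu\bm P_B^s$. Iterating, we get
$$
\bm\nu=(1-t)\sum_{k\ge0}t^k\bm u\bm P_B^{ks}.
$$
From the distribution $\bm u\bm P_B^{ks}$, the expected profit of $s$ plays of $B$ is $g_{(k+1)s}-g_{ks}$, while plays of $A$ always have expected profit 0. Hence
\begin{equation}\label{series}
(r+s)\mu_{[r,s]}=(1-t)\sum_{k\ge0}t^k(g_{(k+1)s}-g_{ks})=m(1-t)^2\sum_{k\ge1}t^{k-1}G_{ks}.
\end{equation}

\begin{theorem}\label{main}
Let $\eps=0$ and assume (\ref{fair}). Then $\mu_{[1,1]}=0$, and for all other $r,s\ge1$ the mean $\mu_{[r,s]}$ is a positive multiple of $m$. In particular, for the games (\ref{capital}) and $(r,s)\ne(1,1)$, it is positive if $\rho<1$, zero if $\rho=1$, and negative if $\rho>1$.
\end{theorem}

\begin{corollary}\label{cor}
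In (\ref{capital}), let $0<\rho<1$ and $(r,s)\ne(1,1)$. For all sufficiently small $\eps>0$, games $A$ and $B$ have negative means and the pattern $[r,s]$ has positive mean.
\end{corollary}

\begin{proof}[Proof of theorem]
By (\ref{m}) and (\ref{series}), we need only determine the sign of $\sum_{k\ge1}t^{k-1}G_{ks}$. If $s=1$, then (\ref{rec}) sums the series:
\begin{equation}\label{s=1}
\sum_{k\ge1}t^{k-1}G_k=\frac{1+2t}{1-(1-\delta)t^2-\delta t^3}.
\end{equation}
This is zero for $r=1$ and positive for $r\ge2$.

Let $s\ge2$. The sequence $G_0,G_1,\ldots$ begins
$$
0,\quad1,\quad2,\quad1-\delta,\quad2-\delta,\quad1+\delta^2,\quad2-2\delta.
$$
The last three of these lie in $(1,2)$, and (\ref{rec}) is a convex combination, so $1<G_n<2$ for all $n\ge4$. Since $t\ge-\frac12$, grouping the terms in pairs gives
$$
\sum_{k\ge1}t^{k-1}G_{ks}\ge\sum_{k\text{ odd}}t^{k-1}\big(G_{ks}-\tfrac12G_{(k+1)s}\big).
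$$
Here $G_{(k+1)s}<2$, and $G_{ks}>1$ unless $ks=3$. Thus every term is positive, except that for $s=3$ the first term is $G_3-\frac12G_6=0$. The sum is therefore positive.
\end{proof}

\begin{proof}[Proof of corollary]
Game $A$ has mean $-2\eps$. The four probabilities in the proof of Lemma \ref{three} were computed without using (\ref{fair}). In the stationary regime they show that the mean of $B$ satisfies
\begin{equation}\label{muB}
3\mu_B=(1-\delta)\mu_B+3(p_0p_1p_2-q_0q_1q_2),
\end{equation}
so $\mu_B<0$ for $\eps>0$. Finally, $\bm\pi$, being unique, is continuous in $\eps$, and hence so is $\mu_{[r,s]}$.
\end{proof}

\begin{remark}
Equation (\ref{muB}) also gives Pyke's theorem on mixtures in this setting. With $z_i:=p_i-q_i$, the mean has the sign of $z_0+z_1+z_2+z_0z_1z_2$, which is 0 under (\ref{fair}). Playing $B$ with probability $\tau\in(0,1)$ and $A$ otherwise multiplies each $z_i$ by $\tau$, and turns this expression into $3m(\tau-\tau^3)$.
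\end{remark}

\section{Patterns of history-dependent games}

Now let $B$ be given by (\ref{history}) with $\eps=0$, so that $p_0p_1=q_1q_3$. The state $X_n$ encodes $(\xi_{n-1},\xi_n)$, and
$$
\bm P_B=\begin{pmatrix}q_0&p_0&0&0\\0&0&q_1&p_1\\q_1&p_1&0&0\\0&0&q_3&p_3\end{pmatrix}.
$$
We again start with the expected profit from a block of $B$s. Under game $B$,
\begin{equation}\label{regression}
\E[\xi_{n+1}\mid X_n]=\alpha+\beta(\xi_n+\xi_{n-1})+\omega\xi_n\xi_{n-1},
\end{equation}
where $\beta:=\frac12(p_3-p_0)$, $\alpha+\omega:=p_0-q_3$, and $\alpha-\omega:=p_1-q_1$. From these definitions,
\begin{equation}\label{identities}
\alpha+\beta(\omega-\alpha)=p_0p_1-q_1q_3,\qquad\Delta:=\omega^2-\beta^2=(p_0-p_1)(p_3-p_1).
\end{equation}
The first expression vanishes, so
$$
\alpha=\beta(p_1-q_1)=\frac{(\lambda-\kappa)(1-\lambda)}{2(1+\kappa)(1+\lambda)}.
$$

Suppose that $\xi_0$ is the result of a play of $A$, that the result $\xi_{-1}$ before it has mean $y$, and that $B$ is played from then on. By (\ref{regression}), $a_n:=\E[\xi_n]$ and $b_n:=\E[\xi_n\xi_{n-1}]$ satisfy
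$$
a_{n+1}=\alpha+\beta a_n+\beta a_{n-1}+\omega b_n,\qquad
b_{n+1}=\beta+\alpha a_n+\omega a_{n-1}+\beta b_n,
$$
with $a_{-1}=y$ and $a_0=b_0=0$. For $a(x):=\sum_{n\ge1}a_nx^n$ and $b(x):=\sum_{n\ge1}b_nx^n$, this reads
\begin{align*}
(1-\beta x-\beta x^2)a(x)-\omega x\,b(x)&=\alpha x/(1-x)+\beta yx,\\
-(\alpha x+\omega x^2)a(x)+(1-\beta x)b(x)&=\beta x/(1-x)+\omega yx.
\end{align*}
Let $Q(x)$ be the determinant of this system. Cramer's rule and $\beta(\omega-\alpha)=-\alpha$ give
\begin{equation}\label{a(x)}
a(x)=\frac{x[\alpha+y(\beta+\Delta x)]}{Q(x)}.
\end{equation}

The key point is that $1/[(1-x)Q(x)]$ generates transition probabilities. Indeed, $\bm P_B$ fixes the constant functions, and by (\ref{regression}) it acts on $\xi_0$, $\xi_{-1}$, $\xi_0\xi_{-1}$, modulo constants, by the matrix with rows $(\beta,\beta,\omega)$, $(1,0,0)$, $(\alpha,\omega,\beta)$. Hence $\det(\bm I-x\bm P_B)=(1-x)Q(x)$. The $(0,3)$ entry of the adjugate of $\bm I-x\bm P_B$ is $p_0p_1x^2$. Therefore
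$$
\frac{x}{(1-x)Q(x)}=\sum_{n\ge1}K_nx^n,\qquad\text{where }K_n:=\frac{(\bm P_B^{n+1})_{03}}{p_0p_1}.
$$
Note that $K_{-1}=K_0=0$ and that $K_n>0$ for $n\ge1$. Dividing (\ref{a(x)}) by $1-x$, we obtain
\begin{equation}\label{block}
\E[S_n]=\alpha K_n+yH_n,\qquad H_n:=\beta K_n+\Delta K_{n-1}\quad(n\ge0).
\end{equation}

\begin{theorem}\label{conjecture}
For the games (\ref{history}) with $\eps=0$ and for all $r,s\ge1$, the mean $\mu_{[r,s]}$ is a positive multiple of $(\lambda-\kappa)(1-\lambda)$.
\end{theorem}

\begin{proof}
If $r\ge2$, then $y=0$ at the start of each block of $B$s, so $(r+s)\mu_{[r,s]}=\alpha K_s$, and we are done.

Let $r=1$. In the stationary regime $y=a_s$, which by (\ref{block}) means that
$$
y=\alpha(K_s-K_{s-1})+yd,\qquad d:=H_s-H_{s-1}.
$$
We have $d<1$, because $2d$ is the difference between the values of $a_s\in(-1,1)$ for $y=1$ and $y=-1$. Solving for $y$ and substituting in (\ref{block}), we get
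$$
(1-d)(1+s)\mu_{[1,s]}=\alpha(K_s+K_sH_{s-1}-K_{s-1}H_s)=\alpha(K_s-\Delta W),
$$
where $W:=K_{s-1}^2-K_sK_{s-2}$. It remains to show that $\Delta W<K_s$.

Conditioning on the last step, or the first step, of a path from 0 to 3 shows that, for $n\ge0$,
\begin{align*}
U_n&:=K_n-p_3K_{n-1}=(\bm P_B^n)_{01}/p_0\in[0,1/p_0],\\
V_n&:=K_n-q_0K_{n-1}=(\bm P_B^n)_{13}/p_1\in[0,1/p_1].
\end{align*}
In particular, $K_s\ge p_3K_{s-1}$. Also $K_s\ge p_1q_1K_{s-2}$, as one sees by inserting the detour $1\to2\to1$ at the first visit of such a path to 1. Consequently
\begin{align*}
p_3W&=K_sU_{s-1}-K_{s-1}U_s\le K_s/p_0,\\
q_0W&=K_sV_{s-1}-K_{s-1}V_s\in[-K_s/(p_1p_3),\,K_s/p_1],\\
W&=K_{s-1}U_{s-1}-K_{s-2}U_s\ge-K_s/(p_0p_1q_1).
\end{align*}
Thus $cW\le K_s$ when $c$ is any of the four numbers
$$
p_0p_3,\qquad q_0p_1,\qquad-q_0p_1p_3,\qquad-p_0p_1q_1.
$$
Now $\Delta=(p_0q_1-q_0p_1)(p_3q_1-q_3p_1)$ by (\ref{identities}). Whatever the signs of the two factors, bounding each in absolute value by its larger term shows that $\Delta=\vartheta c$ for one of these numbers $c$ and some $\vartheta\in[0,1)$. Hence $\Delta W\le\vartheta K_s<K_s$.
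\end{proof}

\begin{remark}
For any $\eps$, the stationary distribution of $\bm P_B$ is proportional to $(q_1q_3,p_0q_3,p_0q_3,p_0p_1)$, so $\mu_B$ has the sign of $p_0p_1-q_1q_3$ and is negative for $\eps>0$. As in Corollary \ref{cor}, every pattern $[r,s]$ therefore exhibits the paradox for small $\eps>0$ if $\kappa<\lambda<1$ or $\kappa>\lambda>1$. Mixtures are covered as well. At $\eps=0$, playing $B$ with probability $\tau\in(0,1)$ multiplies $\alpha$, $\beta$, and $\omega$ by $\tau$, and turns the first expression in (\ref{identities}) into $\alpha\tau(1-\tau)$. This is Theorem 4 of Ethier and Lee (2009).
\end{remark}

\section{Why is $AB$ the only exception?}

Both $m$ and $\alpha$ are the expected profit from one play of $B$ in a uniformly distributed state. In both models, then, this single number decides the outcome of every mixture and of every pattern $[r,s]$, apart from $AB$ in the capital-dependent games. Luck (2019) remarked that no evident symmetry accounts for that exception. Formula (\ref{s=1}) locates its source. The numerator $1+2t$ comes from the identity $g_2=2g_1$, which holds for any three coins. Its root $-\frac12$ is exactly the factor by which one play of $A$ multiplies the deviation from the uniform distribution.

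\end{document}
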